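\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Purity Conjecture and Nielsen's Theorem]
{The Purity Conjecture and Nielsen's Theorem \\ for Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that the purity
\[ P_{\fg}(\psi)=\sum_j \ip{\psi}{X_j\psi}^2 \]
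of a quantum state relative to a Lie algebra $\fg$ cannot decrease on average under a measurement whose Kraus operators lie in the complexified group. The question comes from the theory of generalized entanglement of Barnum, Knill, Ortiz, and Viola (2003), and it was put in this form by Diaz et al.\ (2025). We prove the conjecture by establishing a majorization inequality for the moment map, valid in every finite-dimensional unitary representation of every compact connected Lie group. For two parties, this inequality is the necessary condition in Nielsen's theorem. We also show that (1) every convex invariant function of the moment map is monotone, and (2) the average purity increases strictly unless every outcome is equivalent to the input. Finally, we classify the irreducible representations in which majorization is also sufficient for converting one pure state into another.
\end{abstract}
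\maketitle

\section{Introduction}

In \cite{BKOV}, Barnum, Knill, Ortiz, and Viola proposed to measure entanglement relative to a Lie algebra of observables instead of a division into subsystems. Their setting includes ordinary entanglement, the nonclassicality of a spin, and the non-Gaussianity of fermions. Let $\fg$ be a Lie algebra of skew-Hermitian operators on a finite-dimensional Hilbert space $V$, with orthonormal basis $iX_1,\ldots,iX_d$. The \emph{purity} of a unit vector $\psi$ is, up to normalization,
\[ P_{\fg}(\psi)=\sum_{j=1}^d \ip{\psi}{X_j\psi}^2. \]
When $V$ is irreducible, the purity is largest exactly at the coherent states, which take the place of product states. The place of separable operations is taken by measurements with Kraus operators in the complexified group or its closure.

For such a theory to be useful, its measures must be monotone under its operations. In \cite[Theorem 29]{BKOV}, monotonicity was obtained for a family of measures under an additional ``liftability'' hypothesis on the Kraus operators. Diaz et al.\ \cite[Conjecture 1]{Diaz} returned to the unrestricted operations and formulated the following statement.

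\begin{conj}[Purity conjecture]\label{conj}
Let $C_1,\ldots,C_N$ be scalar multiples of elements of the group generated by $\exp(\CC\fg)$, with $\sum_k C_k^*C_k=I$. For a unit vector $\psi$, put $p_k=\|C_k\psi\|^2$ and $\psi_k=C_k\psi/\sqrt{p_k}$. Then
\[ \sum_k p_k P_{\fg}(\psi_k)\geq P_{\fg}(\psi). \]
\end{conj}

They proved it for the weight vectors of $\mathfrak{su}(2)$ and tested it numerically for spins and fermions. For the local algebra of two parties, it follows from the work of Gheorghiu and Griffiths \cite{GG}, who extended to separable operations the majorization laws of Nielsen \cite{Nielsen} and of Jonathan and Plenio \cite{JP}. Grouping parties gives the case of several parties as well. For fermions, one-body majorization relations appear in \cite{GDR}, and particular covariance measures were shown to be monotone under Gaussian protocols in \cite{LB,Tara}. Turkeshi, Sierant, and Tarabunga \cite{TST} then proved a majorization law for the Williamson spectrum under such protocols, and a bosonic counterpart followed in \cite{LTMA}. Each of these results concerns one family of groups and representations. To our knowledge, Conjecture \ref{conj} has remained open even for a single spin.

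One difficulty is that an individual outcome may well have smaller purity than the input. Another is that a general operation need not break up into elementary measurements that can be treated one at a time. We avoid both by rotating the state into an extremal position and making all of the Kraus operators triangular with respect to that position.

To state our results, let $K$ be a compact connected group of unitary operators on $V$ that contains the scalars $U(1)$. Let $\fp=i\,\mathrm{Lie}(K)$, with inner product $\ip{X}{Y}=\Tr[XY]$. Let $G=K\exp\fp$ be the complexification, and let $\overline G$ be its closure among all operators on $V$. A \emph{free operation} is a finite family $C_k\in\overline G$ with $\sum_k C_k^*C_k=I$.

The \emph{moment map} sends a Hermitian operator $\rho$ to its orthogonal projection $\mu(\rho)$ onto $\fp$; we write $\mu(\psi)$ for $\mu(\psi\psi^*)$. Each $x\in\fp$ is $K$-conjugate to a unique point $x^+$ of a fixed closed Weyl chamber $\fa_+$. We write $x\prec y$ if $x$ lies in the convex hull of the $K$-conjugates of $y$. For the full unitary group, $x^+$ is the ordered spectrum and $\prec$ is ordinary majorization. Our main result is the following.

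\begin{thm}\label{mainthm}
For every free operation $(C_k)$ and every positive semidefinite $\rho$,
\begin{equation}\label{maineq}
\mu(\rho)^+\ \prec\ \sum_k \mu(C_k\rho C_k^*)^+.
\end{equation}
\end{thm}

The representation may be reducible, the state mixed, and the $C_k$ singular. In what follows, outcomes of probability zero are omitted from sums over normalized states.

\begin{cor}\label{convexcor}
Let $f:\fp\to\RR$ be convex and $K$-invariant. If a free operation takes the density matrix $\rho$ to $\rho_k$ with probability $p_k$, then
\[ f(\mu(\rho))\leq\sum_k p_k f(\mu(\rho_k)). \]
In particular, Conjecture \ref{conj} is true.
\end{cor}

\begin{rem}
In the spinor representation, the sum of the $j$ largest Williamson values is such a function. Thus the inequalities of \cite{TST} hold for every measurement whose Kraus operators lie in $\overline G$.
\end{rem}

We also obtain an analogue of Vidal's bound \cite{Vidal} on conversion probabilities.

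\begin{cor}\label{probcor}
Let $V$ be irreducible with highest weight $\lambda\in\fa_+$. If a free operation produces the pure state $\phi$ from $\psi$ with probability $p$, then
\[ p\,\ip{\lambda-\mu(\phi)^+}{X}\leq\ip{\lambda-\mu(\psi)^+}{X}\quad\text{for all } X\in\fa_+. \]
\end{cor}

The purity relative to $\mathrm{Lie}(K)$ is $\|\mu(\psi)\|^2$. Our second theorem says that it registers every change of the $K$-orbit.

\begin{thm}\label{equalthm}
Suppose that a free operation takes the unit vector $\psi$ to $\psi_k$ with probability $p_k>0$. Then $\sum_k p_k\|\mu(\psi_k)\|^2=\|\mu(\psi)\|^2$ if and only if every $\psi_k$ lies in $K\psi$.
\end{thm}

Write $\psi\to\phi$ if some free operation has $C_k\psi\in\CC\phi$ for all $k$. For unit vectors, Theorem \ref{mainthm} shows that $\psi\to\phi$ implies $\mu(\psi)\prec\mu(\phi)$. We say that $(K,V)$ has the \emph{Nielsen property} if the converse holds as well. This is so for two parties \cite{Nielsen}, but majorization is far from sufficient for more \cite{GW}. Our last theorem decides the question for all irreducible representations. In that case $K=U(1)K_0$ with $K_0$ semisimple, and we identify representations whose images are unitarily conjugate.

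\begin{thm}\label{classthm}
An irreducible pair $(K,V)$ has the Nielsen property if and only if $K_0$ is one of the following:
\begin{enumerate}
\item $SU(m)\times SU(n)$ on $\CC^m\otimes\CC^n$ with $m,n\geq1$, $SU(n)$ on $\Lambda^2\CC^n$, $\Spin(10)$ on $\CC^{16}$, or $E_6$ on $\CC^{27}$;
\item $SO(n)$ on $\CC^n$ with $n\geq3$, $\Spin(7)$ on $\CC^8$, or $G_2$ on $\CC^7$;
\item $Sp(n)$ on $\CC^{2n}$.
\end{enumerate}
\end{thm}

The cases of most physical interest can be read off from this list.

\begin{cor}
Majorization characterizes the relation $\psi\to\phi$ for a spin $s$ exactly when $s\leq1$. For the Gaussian group of $N$ fermionic modes at fixed parity, it does so exactly when $N\leq5$. For $SU(N)$ acting on $k$ fermions, it does so exactly when $\min(k,N-k)\leq2$; on $k\geq2$ bosons in $N\geq2$ modes, exactly when $k=N=2$.
\end{cor}

Section \ref{prelim} collects the facts about compact groups that we need. In Section \ref{derive}, we derive an operator inequality for triangular operations and study its case of equality. Section \ref{proofs} contains the proofs of Theorems \ref{mainthm}, \ref{equalthm}, and \ref{classthm}.

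\section{Preliminaries}\label{prelim}

Our reference for structure theory is \cite{Knapp}. The group $G$ is closed in $GL(V)$, and the two factors in the polar decomposition of any $g\in G$ lie in $K$ and $\exp\fp$. Fix a maximal commuting subspace $\fa\subset\fp$ and a system of positive roots. These determine the chamber $\fa_+$ and a Borel subgroup $B\subset G$, and the Iwasawa decomposition gives $G=KB$. Positive root vectors do not lower the eigenvalues of any $X\in\fa_+$. Hence $B$, and also its closure $\overline B$, preserves the spectral subspace of $X$ for each interval $(t,\infty)$.

We shall use the following consequence of Kostant's convexity theorem \cite{Kostant}:
\begin{equation}\label{kostant}
\max_{U\in K}\ip{UxU^*}{X}=\ip{x^+}{X},\qquad x\in\fp,\ X\in\fa_+.
\end{equation}

\begin{lem}\label{majlem}
We have $x\prec y$ if and only if $\ip{x^+}{X}\leq\ip{y^+}{X}$ for all $X\in\fa_+$.
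\end{lem}
\begin{proof}
The relation $x\prec y$ is an inclusion between the convex hulls of two orbits. Their support functions are $K$-invariant and are given on $\fa_+$ by \eqref{kostant}.
\end{proof}

\begin{lem}\label{trilem}
Every $C\in\overline G$ can be written as $UT$ with $U\in K$ and $T\in\overline B$.
\end{lem}
\begin{proof}
Write $C=\lim U_jb_j$ with $U_j\in K$ and $b_j\in B$, and pass to a subsequence along which $U_j$ converges.
\end{proof}

A unit joint eigenvector $f$ of $\fa$ is a \emph{weight vector}, and we identify its weight with $\mu(f)\in\fa$. If $V$ is irreducible, let $v$ be a highest weight vector and $\lambda=\mu(v)$. The vectors in $Kv$ are called \emph{coherent}.

\begin{lem}\label{cohlem}
Let $V$ be irreducible. Every unit vector satisfies $\mu(\psi)\prec\lambda$, and $\mu(\psi)^+=\lambda$ only if $\psi$ is coherent. If $w$ is coherent, then $ww^*\in\overline G$.
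\end{lem}
\begin{proof}
The largest eigenvalue of $X\in\fa_+$ is $\ip{\lambda}{X}$, and its eigenspace is $\CC v$ when $X$ is interior to $\fa_+$. This gives the first two claims. For interior $X$, we also have $vv^*=\lim_{s\to\infty}\exp s(X-\ip{\lambda}{X}I)$.
\end{proof}

Finally, we record a normal form for \emph{orthogonal} representations, by which we mean those with $K_0\subset SO(n)$ acting irreducibly on $\CC^n$, $n\geq3$. Put $q(\psi)=\psi^T\psi$, and call $\psi$ \emph{null} if $q(\psi)=0$. A weight vector whose $K_0$-weight is nonzero is null, so coherent vectors are null. Let $\mu_0$ denote the traceless part of $\mu$.

\begin{lem}\label{orthlem}
In an orthogonal representation, every unit vector is, up to a phase, of the form $\psi=(\cos t)x+i(\sin t)y$, with $x,y$ real and orthonormal and $0\leq t\leq\pi/4$. For such a vector,
\[ q(\psi)=\cos2t,\qquad \mu_0(\psi)=(\sin2t)\,\mu_0\big((x+iy)/\sqrt2\big). \]
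\end{lem}
\begin{proof}
Choose the phase so that $q(\psi)\geq0$. The real and imaginary parts of $\psi$ are then orthogonal, and the real part is at least as long. A traceless $X\in\fp$ is skew-symmetric, so $\ip{\psi}{X\psi}=(\sin2t)\operatorname{Re}\ip{x}{iXy}$.
\end{proof}

\section{Derivation of the Triangular Inequality}\label{derive}

Call a free operation $(T_k)$ \emph{triangular} if every $T_k$ lies in $\overline B$. We show here that such an operation can only move probability upward in the spectrum of any $X\in\fa_+$. For two parties, the use of subspaces adapted to each Kraus operator goes back to \cite{GG}. The Iwasawa decomposition was used in \cite{Diaz} to show that coherent states remain coherent.

\begin{lem}\label{keylem}
Suppose that $\sum_kT_k^*T_k=I$ and that each $T_k$ preserves the range of an orthogonal projection $P$. With $Q=I-P$, we have
\[ \sum_kT_k^*PT_k=P+\sum_k(PT_kQ)^*(PT_kQ). \]
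\end{lem}
\begin{proof}
Invariance means that $QT_k=QT_kQ$. Therefore
\[ \sum_kT_k^*QT_k=\sum_kQT_k^*(I-P)T_kQ=Q-\sum_k(PT_kQ)^*(PT_kQ). \]
Now subtract both sides from $I$.
\end{proof}

\begin{prop}\label{triprop}
Let $(T_k)$ be triangular and let $X\in\fa_+$. Then
\begin{equation}\label{trieq}
\sum_kT_k^*XT_k\geq X.
\end{equation}
If the two sides have the same expectation in a vector $\psi$, then $T_k\psi=T_k^0\psi$ for every $k$, where $T_k^0$ is a limit of elements of $G$ that commute with $X$.
\end{prop}
\begin{proof}
Let $x_1<\cdots<x_\ell$ be the eigenvalues of $X$, with eigenprojections $\Pi_j$. Put $P_j=\sum_{i>j}\Pi_i$ and $Q_j=I-P_j$, so that $X=x_1I+\sum_{j=1}^{\ell-1}(x_{j+1}-x_j)P_j$. Lemma \ref{keylem} applies to every $P_j$ and gives
\[ \sum_kT_k^*XT_k-X=\sum_{j=1}^{\ell-1}(x_{j+1}-x_j)\sum_k(P_jT_kQ_j)^*(P_jT_kQ_j)\geq0. \]

If the expectation in $\psi$ vanishes, then $P_jT_kQ_j\psi=0$ for all $j$ and $k$. Thus $P_jT_k\psi=P_jT_kP_j\psi=T_kP_j\psi$. Taking differences in $j$, we get $\Pi_jT_k\psi=T_k\Pi_j\psi$, and hence
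\[ T_k\psi=T_k^0\psi,\qquad\text{where } T^0:=\sum_j\Pi_jT\Pi_j. \]
For $b\in B$, the operator $b^0=\lim_{s\to\infty}e^{-sX}be^{sX}$ is invertible. It therefore lies in $G$, and it commutes with $X$. Since $T\mapsto T^0$ is continuous, the proof is complete.
\end{proof}

The second half of the proposition will be combined with a variant of the uniqueness theorem of Kempf and Ness \cite{KN}. We prove it directly, since we need singular operators and a nonzero value of the moment map.

\begin{lem}\label{KNlem}
Let $\psi,\phi$ be unit vectors with $\mu(\psi)=\mu(\phi)=m\in\fa$. Suppose that $T\psi=\sqrt p\,\phi$ with $p>0$, where $T$ is a limit of elements of $G$ commuting with $m$. Then $\phi\in K\psi$.
\end{lem}
\begin{proof}
Let $K_m$ be the centralizer of $m$ in $K$. It is compact, with maximal torus $\exp(i\fa)$. If $g\in G$ commutes with $m$, then so do its polar factors, and so $g\in K_m(\exp\fa)K_m$. By compactness, $T=UDU'$, where $U,U'\in K_m$ and $D=\lim_je^{Z_j}$ with $Z_j\in\fa$. Replacing $\psi,\phi$ by $U'\psi,U^*\phi$, we may assume that $T=D$.

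Take an orthonormal basis of weight vectors $f_i$ with weights $w_i$, and write $Df_i=d_if_i$ with $d_i\geq0$. The probability vectors
\[ a_i=|\ip{f_i}{\psi}|^2,\qquad b_i=|\ip{f_i}{\phi}|^2=a_id_i^2/p \]
satisfy $\sum_ia_iw_i=m=\sum_ib_iw_i$. By Jensen's inequality,
\begin{equation*}
\begin{split}
\sum_{b_i>0}b_i\log\frac{b_i}{a_i}
&=\lim_j\,2\sum_ib_i\ip{w_i}{Z_j}-\log p
=\lim_j\,2\sum_ia_i\ip{w_i}{Z_j}-\log p\\
&\leq\lim_j\,\log\sum_ia_ie^{2\ip{w_i}{Z_j}}-\log p=0.
\end{split}
\end{equation*}
The left side is a relative entropy, so $a=b$. Thus $d_i=\sqrt p$ whenever $a_i>0$, and $\phi=\psi$.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

We start with the majorization inequality and its corollaries.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $U\in K$ so that $\sigma=U\rho U^*$ has $\mu(\sigma)=\mu(\rho)^+$. By Lemma \ref{trilem}, we can write $C_kU^*=U_kT_k$ with $U_k\in K$ and $T_k\in\overline B$. Then $(T_k)$ is a triangular operation, and $T_k\sigma T_k^*$ is $K$-conjugate to $C_k\rho C_k^*$. For $X\in\fa_+$, equations \eqref{trieq} and \eqref{kostant} give
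\[ \ip{\mu(\rho)^+}{X}=\Tr[X\sigma]\leq\sum_k\Tr[XT_k\sigma T_k^*]\leq\sum_k\ip{\mu(C_k\rho C_k^*)^+}{X}. \]
The right side of \eqref{maineq} lies in the convex cone $\fa_+$, so Lemma \ref{majlem} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{convexcor} and \ref{probcor}]
A convex invariant function is nondecreasing for $\prec$. Hence
\[ f(\mu(\rho))\leq f\Big(\sum_kp_k\mu(\rho_k)^+\Big)\leq\sum_kp_kf(\mu(\rho_k)). \]
For Conjecture \ref{conj}, let $K$ be the closure of the group generated by $\exp\fg$ and $U(1)$. The given operators lie in $G$, and $i\fg$ is a $K$-invariant subspace of $\fp$. Take $f(x)$ to be the squared norm of the projection of $x$ onto $i\fg$, so that $f(\mu(\psi))=P_{\fg}(\psi)$.

For Corollary \ref{probcor}, Theorem \ref{mainthm} gives
\[ \sum_kp_k\ip{\lambda-\mu(\psi_k)^+}{X}\leq\ip{\lambda-\mu(\psi)^+}{X}. \]
Every term on the left is nonnegative by Lemma \ref{cohlem}, so we may keep only the outcomes equal to $\phi$.
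\end{proof}

\begin{proof}[Proof of Theorem \ref{equalthm}]
Only necessity needs proof. As above, we may assume that $m=\mu(\psi)$ lies in $\fa_+$ and that the operation $(T_k)$ is triangular. We have
\[ \sum_kp_k\|\mu(\psi_k)\|^2-\|m\|^2=\sum_kp_k\|\mu(\psi_k)-m\|^2+2\Big\langle\psi,\Big(\sum_kT_k^*mT_k-m\Big)\psi\Big\rangle. \]
Both terms on the right are nonnegative, the second by \eqref{trieq}, so both vanish. The first gives $\mu(\psi_k)=m$. The second allows us to apply Proposition \ref{triprop} with $X=m$, and Lemma \ref{KNlem} then shows that $\psi_k\in K\psi$.
\end{proof}

We turn to the classification. Two obstructions will be needed. The first uses a determinant monotone of the kind introduced in \cite{VDD}.

\begin{lem}\label{obs1}
An orthogonal representation containing a unit null vector that is not coherent does not have the Nielsen property.
\end{lem}
\begin{proof}
Write this null vector as $(x+iy)/\sqrt2$, and write $v=(x'+iy')/\sqrt2$. Fix $0<t<\pi/4$ and put
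\[ \psi=(\cos t)x+i(\sin t)y,\qquad\phi=(\cos t)x'+i(\sin t)y'. \]
By Lemmas \ref{cohlem} and \ref{orthlem}, we have $\mu(\psi)\prec\mu(\phi)$ and $\mu(\psi)^+\neq\mu(\phi)^+$, while $q(\psi)=q(\phi)>0$.

Every $C\in\overline G$ satisfies $C^TC=cI$ for a scalar $c$. By the arithmetic-geometric mean inequality, $|c|=|\det C|^{2/n}\leq\Tr[C^*C]/n$. If $(C_k)$ converts $\psi$ to $\phi$, then
\[ q(\phi)=\sum_k|q(C_k\psi)|\leq q(\psi)\sum_k\Tr[C_k^*C_k]/n=q(\psi). \]
Equality forces each nonzero $C_k$ to be a multiple of a unitary, and hence a multiple of an element of $K$. Thus $\phi\in K\psi$, a contradiction.
\end{proof}

\begin{lem}\label{obs2}
For $n\geq3$, the representation of $SU(n)$ on $\Sym^2\CC^n$ does not have the Nielsen property.
\end{lem}
\begin{proof}
View $V$ as the symmetric matrices with the Frobenius norm. The elements of $\overline G$ are the maps $S\mapsto ASA^T$, and $\prec$ is majorization of squared singular values. Let $a^2=2/3$ and $b^2=1/6$, and consider $S=\diag(a,b,b)$ and $S'=\diag(a,\sqrt2\,b,0)$, padded with zeros. Then $\mu(S)\prec\mu(S')$.

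Suppose that matrices $A_k$ convert $S$ to $S'$, with probabilities $p_k\geq0$. Factor the first three columns of $A_k$ as an isometry times an upper triangular matrix
\[ T_k=\begin{pmatrix}t_k&r_k\\0&h_k\end{pmatrix}, \]
where $t_k$ is a scalar and $h_k$ is $2\times2$. The $T_k$ define an operation on $\Sym^2\CC^3$ preserving the line through the matrix unit $E_{11}$. The matrix $S_k=T_kST_k^T$ has singular values $\sqrt{p_k}\,(a,\sqrt2\,b,0)$. By Lemma \ref{keylem},
\[ a^2+b^2\sum_k|r_kr_k^T|^2=\sum_k|(S_k)_{11}|^2\leq\sum_kp_ka^2=a^2. \]
Hence $r_kr_k^T=0$, and $|(S_k)_{11}|$ is the operator norm of $S_k$. The rest of the first row of $S_k$ must then vanish, so $r_kh_k^T=0$ and $S_k=(at_k^2)\oplus(b\,h_kh_k^T)$.

If $t_k\neq0$, it follows that $h_kh_k^T$ has rank one. In this case $r_k=0$. Indeed, otherwise the rows of $h_k$ would be multiples of the null vector $r_k\in\CC^2$, giving $h_kh_k^T=0$. Thus $t_kr_k=0$ for all $k$.

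Now evaluate the completeness relation on $xx^T$, where $x=(1,y)$ and $y\in\CC^2$. With $g_k(y)=|r_ky|^2+\|h_ky\|^2$, it reads
\[ \sum_k\big(|t_k|^2+g_k(y)\big)^2=(1+\|y\|^2)^2. \]
Comparing degrees in $y$, we find that $\sum_k|t_k|^4=1$ and $\sum_k(g_k(y)-|t_k|^2\|y\|^2)^2=0$. So some $t_k$ is nonzero, and for this $k$ we have $h_k^*h_k=|t_k|^2I$. Then $h_kh_k^T$ has rank two, a contradiction.
\end{proof}

For the positive cases, we adapt the permutation form \cite{JS} of Nielsen's protocol. Let $e_1,\ldots,e_r$ be orthonormal weight vectors, let $H_1,\ldots,H_r\in\fa$, and write $e(s)=\sum_is_ie_i$ for $s\in[0,\infty)^r$. We call these data a \emph{Schmidt frame} if the following conditions hold.
\begin{enumerate}
\item[(F1)] $H_ie_j=\delta_{ij}e_j$, $H_i\geq0$, $\sum_iH_i\leq I$, and $H_1+\cdots+H_j\in\fa_+$ for all $j$.
\item[(F2)] Every $K$-orbit contains some $e(s)$, and permuting $s$ does not change the orbit.
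\item[(F3)] $\mu(e(s))\in\fa_+$ whenever $s_1\geq\cdots\geq s_r$.
\end{enumerate}

\begin{lem}\label{framelem}
Let $V$ be irreducible with a Schmidt frame, and let $\psi,\phi$ be unit vectors with $\mu(\psi)\prec\mu(\phi)$. There are a probability vector $(p_\pi)$ and numbers $a_{\pi i}\geq0$ for which
\begin{equation}\label{defect}
D=I-\sum_\pi p_\pi\prod_ia_{\pi i}^{H_i}\qquad(\text{with } 0^0=1)
\end{equation}
is positive semidefinite and has the following property: if $D$ is a nonnegative combination of projections onto coherent vectors, then $\psi\to\phi$.
\end{lem}
\begin{proof}
We may take $\psi=e(s)$ and $\phi=e(s')$ with $s,s'$ nonincreasing. Testing Lemma \ref{majlem} with $H_1+\cdots+H_j$ shows that $(s_i^2)$ is majorized by $(s_i'^{\,2})$. Hence $s_i^2=\sum_\pi p_\pi s_{\pi(i)}'^{\,2}$ for some permutations $\pi$ and positive probabilities $p_\pi$.

Put $a_{\pi i}=s_{\pi(i)}'^{\,2}/s_i^2$ if $s_i>0$. If $s_i=0$, then $s'_{\pi(i)}=0$, and we put $a_{\pi i}=1$. In both cases, $\sum_\pi p_\pi a_{\pi i}=1$. The operators
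\[ C_\pi=\sqrt{p_\pi}\prod_ia_{\pi i}^{H_i/2} \]
lie in $\overline G$, and $C_\pi\psi=\sqrt{p_\pi}\sum_is'_{\pi(i)}e_i$. By (F2), there are $U_\pi\in K$ with $U_\pi C_\pi\psi=\sqrt{p_\pi}\,\phi$.

The weighted arithmetic-geometric mean inequality gives $\prod_ia_{\pi i}^{H_i}\leq I+\sum_i(a_{\pi i}-1)H_i$. Therefore $D=I-\sum_\pi C_\pi^*C_\pi\geq0$. Also $De_i=0$ for all $i$. If $D=\sum_lc_lw_lw_l^*$ with $c_l>0$ and $w_l$ coherent, then each $w_l$ is orthogonal to $\psi$. By Lemma \ref{cohlem}, the operators $U_\pi C_\pi$ and $\sqrt{c_l}\,w_lw_l^*$ form the required operation.
\end{proof}

For $SO(3)$, the operator $D$ is supported on a vector that is not coherent, so we need a different protocol.

\begin{lem}\label{spinone}
The representation of $SO(3)$ on $\CC^3$ has the Nielsen property.
\end{lem}
\begin{proof}
Identify $V$ with $\Sym^2\CC^2$, so that $\overline G$ consists of the maps $\Sym^2A$. Write $x_1x_2=(x_1\otimes x_2+x_2\otimes x_1)/2$. Every state is proportional to such a product, with $x_1,x_2$ unit vectors and $\ip{x_1}{x_2}=c\in[0,1]$. The number $c$ determines the $K$-orbit, and the length of the mean spin is the increasing function $2c/(1+c^2)$. We must therefore convert $x_1x_2$ to $y_1y_2$ whenever $\ip{y_1}{y_2}=c'>c$.

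The vectors $x_1^2,x_1x_2,x_2^2$ form a basis of $V$, with Gram matrix
\[ \begin{pmatrix}1&c&c^2\\c&(1+c^2)/2&c\\c^2&c&1\end{pmatrix}. \]
For each $z\neq0$, an element $C_z\in\overline G$ sends them to $zy_1^2,\,y_1y_2,\,z^{-1}y_2^2$. Put $\kappa=c/c'$ and $M=(1+c^2)/(1+c'^2)$, so that $\kappa\leq M\leq1$. Comparing Gram matrices, we see that weights $p_z\geq0$ satisfy $\sum_zp_zC_z^*C_z=I$ provided that
\begin{equation}\label{moments}
\sum p_z=M,\quad\sum p_z|z|^{\pm2}=1,\quad\sum p_z\bar z/z=\kappa^2,\quad\sum p_zz^{\pm1}=\kappa.
\end{equation}

Choose $\xi\geq0$ and $\alpha\in[0,\pi/4]$ with $M\cosh2\xi=1$ and $M\cos2\alpha=\kappa^2$. For each sign $\varepsilon$, give weight $M(1+\varepsilon\eta)/8$ to each of the four numbers $z=\varepsilon e^{\pm\xi\pm i\alpha}$. The first three conditions in \eqref{moments} hold for every $\eta$, and the last becomes $\eta M\cosh\xi\cos\alpha=\kappa$. This has a solution $\eta\in[0,1]$, because
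\[ (M\cosh\xi\cos\alpha)^2=\frac{(M+1)(M+\kappa^2)}4\geq\frac{\kappa(1+\kappa)^2}4\geq\kappa^2. \qedhere \]
\end{proof}

We can now complete the classification. Its first step uses the link between multiplicity-free actions and the separation of orbits by the moment map, which was applied to local unitary equivalence in \cite{HKS}.

\begin{proof}[Proof of Theorem \ref{classthm}]
Suppose that $(K,V)$ has the Nielsen property. If two unit vectors have $\mu(\psi)^+=\mu(\phi)^+$, then $\psi\to\phi$, and so $\phi\in K\psi$ by Theorem \ref{equalthm}. Since $I\in\fp$, the moment map also determines the norm of a vector. Thus it sends distinct $K$-orbits in $V$ to distinct $K$-orbits in $\fp$. By the theorem of Benson, Jenkins, Lipsman, and Ratcliff \cite{BJLR}, this holds exactly when the polynomial ring $\CC[V]$ is a multiplicity-free $K$-module.

Kac \cite{Kac} classified the irreducible representations with this property. For groups containing the scalars, his list consists of the representations in the theorem together with the following:
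\begin{itemize}
\item $SU(n)$ on $\Sym^2\CC^n$, $n\geq3$;
\item $\Spin(9)$ on $\CC^{16}$;
\item $SU(m)\times Sp(n)$ on $\CC^m\otimes\CC^{2n}$, where $m,n\geq2$ and either $m\leq3$ or $n=2$.
\end{itemize}
Lemma \ref{obs2} excludes the first family. The representation of $\Spin(9)$ is orthogonal. Its coherent states form a projective variety of dimension $10$ inside the null quadric of dimension $14$, so Lemma \ref{obs1} excludes it. The same lemma excludes $SU(2)\times Sp(n)$ for $n\geq2$, which is orthogonal with corresponding dimensions $2n$ and $4n-2$.

For $m>2$, take a pair $\psi,\phi$ in $\CC^2\otimes\CC^{2n}$ with $\mu(\psi)\prec\mu(\phi)$ and $\psi\not\to\phi$, and embed it in $\CC^m\otimes\CC^{2n}$. Majorization persists, since the first reduced density matrix is only padded with zeros. Suppose that $(A_k\otimes B_k)$ converts $\psi$ to $\phi$ in the larger space. Factor $A_k|_{\CC^2}$ as an isometry times a $2\times2$ matrix $A_k'$. Then $(A_k'\otimes B_k)$ is a free operation on the smaller space. Its normalized outcomes have the same second reduced density matrix as $\phi$, so they differ from $\phi$ by elements of $U(2)$. This gives $\psi\to\phi$ in the smaller space, a contradiction. Necessity is proved.

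We next show that each listed representation has the Nielsen property. In case (3), the group is transitive on unit vectors, and there is nothing to prove.

The representations in (1) are the holomorphic isotropy representations of the Hermitian symmetric spaces of $SU(m+n)$, $SO(2n)$, $E_6$, and $E_7$. We recall their standard structure; see \cite{FK,Loos}. The space $V$ is the sum of the noncompact positive root spaces. Let $\gamma_1,\ldots,\gamma_r$ be Harish-Chandra's strongly orthogonal roots, numbered from the highest root, and let $e_i$ be unit root vectors for them. The polar decomposition of $V$ is the statement (F2). The sums $\gamma_1+\cdots+\gamma_j$ are dominant for $K$. If $H_i$ denotes the action of $\gamma_i^\vee/2$, then $H_ie_j=\delta_{ij}e_j$. The joint eigenvalues of $(H_1,\ldots,H_r)$ on $V$ have the form $\epsilon_i$, $(\epsilon_i+\epsilon_j)/2$, or $\epsilon_i/2$, where the $\epsilon_i$ are the coordinate vectors. This gives (F1). No difference $\gamma_i-\gamma_j$ is a root, so $\mu(e(s))=\sum_is_i^2\mu(e_i)$, which gives (F3).

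These representations are minuscule, so $V$ has an orthonormal basis of coherent weight vectors. The operator \eqref{defect} is diagonal in that basis, and Lemma \ref{framelem} settles case (1).

In case (2), Lemma \ref{spinone} lets us set $SO(3)$ aside. Each remaining group is transitive on real orthonormal pairs \cite{Harvey}, so every unit null vector is coherent. Put $\lambda_0=\mu_0(v)$ and $Y=\lambda_0/\|\lambda_0\|^2$, so that $-I\leq Y\leq I$. Take
\[ e_1=v,\quad e_2=\bar v,\quad H_1=(I+Y)/2,\quad H_2=(I-Y)/2. \]
By Lemma \ref{orthlem} and transitivity, every unit vector is equivalent to $e(s)$ with $s_{1,2}=(\cos t\pm\sin t)/\sqrt2$, and $\mu_0(e(s))=(s_1^2-s_2^2)\lambda_0$. Transitivity also provides an element exchanging $v$ and $\bar v$. We thus have a Schmidt frame.

The operator \eqref{defect} is $D=d(Y)$, where
\[ d(y)=1-\sum_\pi p_\pi\,a_{\pi1}^{(1+y)/2}a_{\pi2}^{(1-y)/2}. \]
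Vectors of nonzero $K_0$-weight are null, hence coherent. So we are done unless zero is a weight. This happens only for $G_2$ and for $SO(n)$ with $n\geq5$ odd, and then the zero weight space is spanned by a real unit vector $e_0$.

In both cases there is a weight vector $f$ of nonzero weight whose $Y$-eigenvalue $y$ satisfies $|y|\leq1/2$. Namely, $y=0$ for $SO(n)$ and $y=1/2$ for $G_2$. The function $d$ is concave on $(-1,1)$, and it is nonnegative there by the mean inequality used in Lemma \ref{framelem}. Hence $d(\pm y)\geq d(0)/2$. For $\zeta^3=1$, the vectors
\[ w_\zeta=e_0+\frac i{\sqrt2}\,(\zeta f+\bar\zeta\bar f) \]
are null, and
\[ R:=\frac13\sum_\zeta w_\zeta w_\zeta^*=e_0e_0^*+\frac12\,(ff^*+\bar f\bar f^{\,*}). \]
The difference $D-d(0)R$ is positive semidefinite, is diagonal in a weight basis, and vanishes on $e_0$. Therefore $D$ is a nonnegative combination of coherent projections, and Lemma \ref{framelem} completes the proof.
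\end{proof}

\begin{thebibliography}{99}

\bibitem{BKOV} H. Barnum, E. Knill, G. Ortiz, and L. Viola, \emph{Generalizations of entanglement based on coherent states and convex sets}, Phys. Rev. A \textbf{68} (2003), 032308; arXiv:quant-ph/0207149.

\bibitem{BJLR} C. Benson, J. Jenkins, R. L. Lipsman, and G. Ratcliff, \emph{A geometric criterion for Gelfand pairs associated with the Heisenberg group}, Pacific J. Math. \textbf{178} (1997), 1--36.

\bibitem{Diaz} N. L. Diaz, A. A. Mele, P. Bermejo, P. Braccia, A. E. Deneris, M. Larocca, and M. Cerezo, \emph{A unified approach to quantum resource theories and a new class of free operations}, arXiv:2507.10851.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem{GG} V. Gheorghiu and R. B. Griffiths, \emph{Separable operations on pure states}, Phys. Rev. A \textbf{78} (2008), 020304(R).

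\bibitem{GDR} N. Gigena, M. Di Tullio, and R. Rossignoli, \emph{One-body entanglement as a quantum resource in fermionic systems}, Phys. Rev. A \textbf{102} (2020), 042410.

\bibitem{GW} G. Gour and N. R. Wallach, \emph{Necessary and sufficient conditions for local manipulation of multipartite pure quantum states}, New J. Phys. \textbf{13} (2011), 073013.

\bibitem{Harvey} F. R. Harvey, \emph{Spinors and Calibrations}, Academic Press, 1990.

\bibitem{HKS} A. Huckleberry, M. Ku\'s, and A. Sawicki, \emph{Bipartite entanglement, spherical actions, and geometry of local unitary orbits}, J. Math. Phys. \textbf{54} (2013), 022202.

\bibitem{JS} J. G. Jensen and R. Schack, \emph{Simple algorithm for local conversion of pure states}, Phys. Rev. A \textbf{63} (2001), 062303.

\bibitem{JP} D. Jonathan and M. B. Plenio, \emph{Minimal conditions for local pure-state entanglement manipulation}, Phys. Rev. Lett. \textbf{83} (1999), 1455--1458.

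\bibitem{Kac} V. G. Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980), 190--213.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kostant} B. Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem{LB} L. Leone and L. Bittel, \emph{Fermionic entropy: an efficiently measurable strong monotone for non-Gaussianity}, arXiv:2607.29670.

\bibitem{LTMA} K. Li, L. Turner, F. A. Mele, and G. Adesso, \emph{Bosonic Williamson majorization and second laws for non-Gaussian work}, arXiv:2611.37180.

\bibitem{Loos} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, Lecture notes, University of California, Irvine, 1977.

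\bibitem{Nielsen} M. A. Nielsen, \emph{Conditions for a class of entanglement transformations}, Phys. Rev. Lett. \textbf{83} (1999), 436--439.

\bibitem{Tara} P. S. Tarabunga, B. Jobst, R. Morral-Yepes, M. Langer, B. Kraus, F. Pollmann, and S.-H. Lin, \emph{Computable fermionic non-Gaussianity from the covariance matrix}, arXiv:2607.02242.

\bibitem{TST} X. Turkeshi, P. Sierant, and P. S. Tarabunga, \emph{Williamson majorization theory of fermionic non-Gaussianity}, arXiv:2608.10140.

\bibitem{VDD} F. Verstraete, J. Dehaene, and B. De Moor, \emph{Normal forms and entanglement measures for multipartite quantum states}, Phys. Rev. A \textbf{68} (2003), 012103.

\bibitem{Vidal} G. Vidal, \emph{Entanglement of pure states for a single copy}, Phys. Rev. Lett. \textbf{83} (1999), 1046--1049.

\end{thebibliography}

\end{document}
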